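\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\Cinf}{\mathscr{C}^\infty}
\newcommand{\Aa}{\mathscr{A}}
\newcommand{\Bb}{\mathscr{B}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\Pp}{\mathscr{P}}
\newcommand{\Rr}{\mathscr{R}}
\newcommand{\Asl}{A^{\mathrm{sl}}}
\newcommand{\st}{\star_\hbar}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{Maximal Algebras for the Star Product\\ on the Poincar\'e Disc and its Quotients}
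\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wick star product on the Poincar\'e disc $D_n$ is known to converge on a Fr\'echet algebra $\Aa$ of real-analytic functions. We determine the largest $^*$-algebra containing $\Aa$ on which it converges. This algebra is the same for all admissible $\hbar$, and $\mathrm{SU}(1,n)$ acts on it by inner automorphisms. On every quotient manifold $X$ of $D_n$ we construct a Fr\'echet algebra, dense in $\Cinf(X)$, on which the product converges for $\RE\frac1{2\hbar}>n$. This range is optimal if $X$ has finite volume. If $X$ is compact, the algebra is the largest one that is closed under pointwise products, and no Poisson algebra with non-zero bracket can replace it. A hyperbolic Riemann surface admits all values of $\hbar$ if and only if its limit set is a Carleson set.
\end{abstract}

\tableofcontents

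\section{Introduction}

A formal star product \cite{bayen} is a series in $\hbar$ which diverges for general smooth functions once $\hbar$ is given a non-zero value. To obtain an algebra of observables one may look for a space of functions, independent of $\hbar$, on which the series converges and which is closed under it. The basic curved example is the Poincar\'e disc $D_n$, the unit ball of $\CC^n$, with its star product $\st$ of Wick type. Building on \cite{bbew,bw}, Kraus, Roth, Sch\"otz and Waldmann \cite{krsw} proved that the holomorphic functions on a complexification $\hat D_n$ form a Fr\'echet algebra $\Aa$ under $\st$ for every $\hbar$ in
\[
H=\CC\setminus\big(\{0\}\cup\{-\tfrac1{2m}\mid m\in\NN\}\big).
\]
They asked whether the construction passes to Riemann surfaces of higher genus.

Their theorem has since been carried over to other phase spaces \cite{esw,ss}, including all semisimple coadjoint orbits \cite{schmitt}, again for functions holomorphic on the entire complexification. The product was written as a factorial series in \cite{ss,hmrs}. For $n=1$, the full asymptotic expansion was obtained in \cite{hmrs}, where larger spaces of functions appear as modules over $\Aa$. The question on Riemann surfaces was answered negatively by Kraus, Roth, Schlei{\ss}inger and Waldmann \cite{krsw2}: only the constants of $\Aa$ descend to a surface of connectivity at least three.

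Here we determine how far the convergence of the series actually extends. On the disc, we show that the functions which are holomorphic near $(\overline{D}_n\times D_n)\cup(D_n\times\overline{D}_n)$ form a Poisson algebra $\Mm^\omega\supsetneq\Aa$ on which $\st$ converges and is associative for all $\hbar\in H$ (Theorem~\ref{thm:M}). It contains every space of smooth functions that includes $\Aa$ and is closed under conjugation and under the convergent product, even for a single $\hbar$ (Theorem~\ref{thm:max}). The classical limit holds to all orders in the topology of $\Mm^\omega$. The action of $\mathrm{SU}(1,n)$ becomes inner, which was achieved in \cite{krsw} only in representations. The space $\Mm^\omega$ is not Fr\'echet, and we obtain only separate continuity of the product. The loss of the Fr\'echet property is forced by Proposition~\ref{prop:frechet}.

Maximality also shows that quotients require algebras which do not contain $\Aa$. On every $X=\Gamma\backslash D_n$ we construct a Fr\'echet algebra $\Bb(X)$, dense in $\Cinf(X)$, on which the series converges for $\hbar$ in the disc
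\[
H_n=\big\{\hbar\in H\mid \RE\tfrac1{2\hbar}>n\big\}=\big\{\hbar\in\CC\mid |\hbar-\tfrac1{4n}|<\tfrac1{4n}\big\},
\]
see Theorem~\ref{thm:B}. One would like to have all of $H$ and a Poisson algebra, as on $D_n$. We prove that both are impossible in general. If $X$ has finite volume, only constants survive outside $H_n$ (Theorem~\ref{thm:range}). If $X$ is compact, $\Bb(X)$ is the largest candidate closed under pointwise products, and every Poisson algebra on which the series converges has zero bracket (Theorem~\ref{thm:compact}). For $n=1$, the whole range $H$ is possible exactly when the limit set of $\Gamma$ is a Carleson set (Theorem~\ref{thm:carleson}). This settles the range of $\hbar$ for all hyperbolic Riemann surfaces of finite topological type. We do not determine the exact range for all surfaces of infinite type, nor for $n\ge2$ and infinite volume.

The calculus of kernels that we use is Berezin's \cite{berezin}, see also \cite{cgr}. The closest precursor of Theorem~\ref{thm:B} is due to R\u adulescu \cite{radulescu}. For $n=1$ he found Banach algebras of invariant symbols, defined by a Schur norm, which are closed under Berezin's integral product for all real $\hbar>0$ below a given value. Our slow growth condition gives in addition closure under pointwise products, the optimal complex range and maximality, in every dimension. It is suggested by the logarithmic bounds of Bernstein and Reznikov \cite{br} for continued eigenfunctions. Theorem~\ref{thm:range} is a relative of Adachi's Liouville theorems for Hardy spaces over compact surfaces \cite{adachi1,adachi2}. Operator-algebraic quantizations of Riemann surfaces are found in \cite{nn,bieliavsky}.

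Section~\ref{sec:prelim} sets up the series and its kernel formula. Section~\ref{sec:max} treats the disc and Section~\ref{sec:quot} its quotients. Section~\ref{sec:prop} establishes the classical limit and the inner action.

\section{Preliminaries: The Star Product as a Series}\label{sec:prelim}

In this section we write the star product in a form that makes sense for all smooth functions. We then show that its convergence forces a holomorphic extension, and express the sum through a pairing of holomorphic functions.

\subsection{The Poincar\'e Disc}

Let $D=D_n\subseteq\CC^n$ be the open unit ball, $S$ its boundary and $G$ its group of biholomorphic maps, which is $\mathrm{SU}(1,n)$ modulo its center. The Lebesgue measures $\mathrm{d}u$ on $D$ and $\mathrm{d}\zeta$ on $S$ have mass one, and $\mathrm{d}\mu=(1-|u|^2)^{-n-1}\mathrm{d}u$ is invariant. We write $z\cdot w=\sum z_iw_i$ and, throughout,
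\[
\nu=\frac1{2\hbar},\qquad\sigma=\RE\nu .
\]
Thus $\hbar\in H$ means that all rising factorials $(\nu)_k$ are non-zero. Powers are principal branches.

For $\gamma\in G$ put $x=\gamma^{-1}0$ and $j(z)=j_\gamma(z)=(1-|x|^2)^{1/2}/(1-z\cdot\bar x)$. With $\bar\gamma w=\overline{\gamma\bar w}$ and $\bar\jmath(w)=\overline{j(\bar w)}$ one has \cite[Thm.~2.2.5]{rudin}
\begin{equation}\label{eq:cocycle}
1-\gamma z\cdot\bar\gamma w=j(z)\,\bar\jmath(w)\,(1-z\cdot w).
\end{equation}
We identify $a\in\Hol(D\times D)$ with the function $x\mapsto a(x,\bar x)$ on $D$, which determines it. Then $(a\circ\gamma)(z,w)=a(\gamma z,\bar\gamma w)$, and the complex conjugate is $a^*(z,w)=\overline{a(\bar w,\bar z)}$. Every point of $D\times D$ has the form $(\gamma z,\bar\gamma0)$.

We recall what we need from \cite{krsw}. The $G$-manifold $\hat D_n$ contains $\{z\cdot w\ne1\}$ as a dense open subset, and $\Aa=\Hol(\hat D_n)$. The polynomials form the dense subalgebra $\Pp$ with basis
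\[
f_{\mathrm r,\alpha,\beta}=z^\alpha w^\beta(1-z\cdot w)^{-\max\{|\alpha|,|\beta|\}},\qquad \alpha,\beta\in\NN_0^n .
\]
In particular, $\tau=z\cdot w/(1-z\cdot w)\in\Pp$. By \cite[Thm.~3.16]{krsw}, $\Aa$ consists of the series $\sum c_{\alpha\beta}f_{\mathrm r,\alpha,\beta}$ with $|c_{\alpha\beta}|^{1/|\alpha+\beta|}\to0$. Here $c_{\alpha\beta}$ is the Taylor coefficient at the origin in the coordinates
\begin{equation}\label{eq:charts}
\Big(\frac z{1-z\cdot w},w\Big)\ \text{ if }|\alpha|\ge|\beta|,\qquad
\Big(z,\frac w{1-z\cdot w}\Big)\ \text{ if }|\alpha|<|\beta|.
\end{equation}

We also use the Forelli--Rudin estimates \cite[Prop.~1.4.10]{rudin}: for $t>-1$ the integrals
\begin{equation}\label{eq:FR}
\int_D\frac{(1-|u|^2)^t\dd u}{|1-z\cdot\bar u|^{n+1+t+c}}\qquad\text{and}\qquad\int_S\frac{\mathrm{d}\zeta}{|1-z\cdot\bar\zeta|^{n+c}}
\end{equation}
are bounded in $z\in D$ if $c<0$, and are $O(\log\frac{\mathrm e}{1-|z|})$ if $c=0$.

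\subsection{The Series}

For a power series $\phi=\sum\phi_\alpha u^\alpha$ let $\phi_k$ be its homogeneous part of degree $k$. We write $\|\cdot\|_2$ for the norm of $L^2(S)$ and $\|\cdot\|_\infty$ for the supremum over $D$ or $D\times D$. Since $\int_S|\zeta^\alpha|^2\dd\zeta=\alpha!/(n)_{|\alpha|}$, we have
\begin{equation}\label{eq:pairing}
\langle\phi,\psi\rangle_\nu:=\sum_{k=0}^\infty\frac1{(\nu)_k}\sum_{|\alpha|=k}\alpha!\,\phi_\alpha\psi_\alpha
=\sum_{k=0}^\infty\frac{(n)_k}{(\nu)_k}\int_S\phi_k(\zeta)\psi_k(\bar\zeta)\dd\zeta .
\end{equation}
Note that $|(n)_k/(\nu)_k|\asymp(1+k)^{n-\sigma}$, locally uniformly in $\nu$. The function $e^\nu_z(u)=(1-z\cdot u)^{-\nu}$ is reproducing: $\langle\phi,e_z^\nu\rangle_\nu=\phi(z)$.

\begin{definition}[Convergent algebras]
For $a,b\in\Cinf(D)$ and $\gamma\in G$ put
\begin{equation}\label{eq:series}
C_k(a,b)(\gamma0)=\sum_{|\alpha|=k}\frac{\partial^\alpha(a\circ\gamma)(0)\,\bar\partial^\alpha(b\circ\gamma)(0)}{\alpha!},
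\qquad a\st b=\sum_{k=0}^\infty\frac{C_k(a,b)}{(\nu)_k}.
\end{equation}
We say that $a\st b$ converges if this series converges absolutely and locally uniformly on $D$. A convergent algebra for $\hbar\in H$ is a linear subspace $V\subseteq\Cinf(D)$, stable under conjugation, such that $a\st b$ converges and lies in $V$ for all $a,b\in V$.
\end{definition}

By \eqref{eq:pairing}, $C_k(a,b)(\gamma0)$ depends only on the point $\gamma0$. The series is thus $G$-equivariant, and $(a\st b)^*=b^*\star_{\bar\hbar}a^*$. Moreover $C_k(a^*,a)\ge0$, so point evaluations are positive for $\hbar>0$. The first terms are $C_0(a,b)=ab$ and
\begin{equation}\label{eq:C1}
C_1(a,b)=(1-z\cdot w)\sum_{i,l}(\delta_{il}-z_iw_l)\,\partial_{z_i}a\,\partial_{w_l}b,
\end{equation}
and the Poisson bracket is $\{a,b\}=2\mathrm i\,(C_1(a,b)-C_1(b,a))$.

\begin{lemma}\label{lem:ext}
Let $a\in\Cinf(D)$ and suppose that $\sum_kC_k(a,a^*)/|(\nu)_k|$ is locally bounded. Then $a\in\Hol(D\times D)$. For compact $Q\subseteq G$, the functions $\phi^\gamma=(a\circ\gamma)(\cdot,0)$ with $\gamma\in Q$ satisfy
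\begin{equation}\label{eq:growth}
\sum_k(1+k)^{n-\sigma}\|\phi^\gamma_k\|_2^2\le C\qquad\text{and}\qquad\|\phi^\gamma_k\|_\infty\le C(1+k)^{|\nu|}.
\end{equation}
\end{lemma}
\begin{proof}
Define $\phi^\gamma=\sum\partial^\alpha(a\circ\gamma)(0)u^\alpha/\alpha!$. Then $C_k(a,a^*)(\gamma0)=(n)_k\|\phi_k^\gamma\|_2^2$, which gives the first estimate. The second follows from $\|\phi_k\|_\infty^2\le\binom{n+k-1}k\|\phi_k\|_2^2$. Hence $\hat a(z,\bar x)=\phi^\gamma(\gamma^{-1}z)$, where $\gamma0=x$, is continuous on $D\times D$ and holomorphic in $z$, and $\hat a(x,\bar x)=a(x)$.

By the chain rule, its Taylor series at $z=x$ is $\sum\partial^\alpha a(x)(z-x)^\alpha/\alpha!$. By Cauchy's estimates this converges geometrically near the diagonal. Applying $\partial/\partial x_i$ to the partial sum of order $N$ leaves only $\sum_{|\alpha|=N}\partial_i\partial^\alpha a(x)(z-x)^\alpha/\alpha!$, which tends to zero locally uniformly near the diagonal. So for a test function $\chi$ with small support, the holomorphic function $z\mapsto\int\hat a(z,\bar x)\,\partial_{x_i}\chi(x)\dd x$ vanishes on an open set, and hence on $D$. Thus $\hat a$ is holomorphic in its second argument as well.
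\end{proof}

\subsection{The Kernel Formula}

Let $A^\infty$ be the Fr\'echet space of holomorphic functions on $D$ that are smooth on $\overline D$. Let $\Asl$ be the Fr\'echet space of those for which $|\phi|_s=\sup(1-|u|^2)^s|\phi(u)|$ is finite for all $s>0$. We call a pair of spaces $(E,F)$ \emph{admissible} in the following three cases:
\[
(\Hol(D),\Hol(\overline D))\ \text{ for }\hbar\in H,\qquad(A^\infty,A^\infty)\ \text{ for }\hbar\in H,\qquad(\Asl,\Asl)\ \text{ for }\hbar\in H_n .
\]
All these spaces are $G$-stable modules over $\Hol(\overline D)$. Dilation shows that the ordinary polynomials are dense in each of them.

\begin{lemma}\label{lem:pairing}
On an admissible pair, the sum over $k$ in \eqref{eq:pairing} converges absolutely, uniformly on bounded sets and locally uniformly in $\nu$. The pairing is separately continuous, and
\begin{equation}\label{eq:inv}
\langle j^\nu\,(\phi\circ\gamma),\bar\jmath^{\,\nu}\,(\psi\circ\bar\gamma)\rangle_\nu=\langle\phi,\psi\rangle_\nu .
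\end{equation}
For $\sigma>n$ and $\phi,\psi\in\Asl$, with $c_\nu=\Gamma(\nu)/(n!\,\Gamma(\nu-n))$,
\begin{equation}\label{eq:int}
\langle\phi,\psi\rangle_\nu=c_\nu\int_D\phi(u)\psi(\bar u)(1-|u|^2)^{\nu-n-1}\dd u .
\end{equation}
\end{lemma}
\begin{proof}
In the first two cases, convergence and continuity follow from the exponential or rapid decay of $\|\psi_k\|_\infty$. Polar coordinates give \eqref{eq:int} for polynomials. They also give $\sum(1+k)^{n-\sigma'}\|\phi_k\|_2^2\le C|\phi|_s^2$ for $n+2s<\sigma'<\sigma$. This settles the third case and \eqref{eq:int}. For polynomials and $\sigma>n$, \eqref{eq:inv} is a change of variables in \eqref{eq:int}, using \eqref{eq:cocycle}. It extends to $\hbar\in H$ by analytic continuation, and to $E\times F$ by density.
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $(E,F)$ be admissible and let $a,b\in\Hol(D\times D)$. Suppose that $w\mapsto a(\cdot,w)$ and $z\mapsto b(z,\cdot)$ are locally bounded maps into $E$ and $F$, respectively. Then $a\st b$ converges, lies in $\Hol(D\times D)$ and is holomorphic in $\hbar$. With $K_a=(1-z\cdot w)^{-\nu}a$,
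\begin{equation}\label{eq:kernel}
K_{a\st b}(z,w)=\langle K_a(\cdot,w),K_b(z,\cdot)\rangle_\nu .
\end{equation}
\end{proposition}
\begin{proof}
At $x=\gamma0$ the series \eqref{eq:series} is $\langle(a\circ\gamma)(\cdot,0),(b\circ\gamma)(0,\cdot)\rangle_\nu$. By Lemma~\ref{lem:pairing} it converges, and the right-hand side of \eqref{eq:kernel} is holomorphic in $(z,w,\nu)$. By \eqref{eq:cocycle},
\[
j(u)^\nu K_a(\gamma u,\bar x)=j(0)^{-\nu}(a\circ\gamma)(u,0),\qquad
\bar\jmath(u)^\nu K_b(x,\bar\gamma u)=j(0)^{-\nu}(b\circ\gamma)(0,u).
\]
Since $j(0)^2=1-|x|^2$, identity \eqref{eq:inv} gives \eqref{eq:kernel} at $(x,\bar x)$.
\end{proof}

The next fact is known in similar forms \cite{ss,hmrs}. We check it to fix the conventions.

\begin{proposition}
On $\Aa$, the series \eqref{eq:series} is the star product of \cite{krsw}.
\end{proposition}
\begin{proof}
Both products are $G$-equivariant, and their values at $0$ are continuous on $\Aa\times\Aa$. So it suffices to compare them at $0$ on the monomials $f_{P,Q}=z^{P'}w^{Q'}(1-z\cdot w)^{-|P|}$, where $P=(P_0,P')$, $Q=(Q_0,Q')$ and $|P|=|Q|$. In \cite{krsw},
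\[
f_{P,Q}\st f_{R,S}=\sum_{T\le P,S}(-1)^{T_0}\frac{(\nu)_{|P+S-T|}\,T!}{(\nu)_{|P|}(\nu)_{|S|}}\binom PT\binom STf_{P+R-T,Q+S-T}.
\]
At $0$ only terms with $Q'=R'=0$ and $T'=P'=S'$ contribute. Their sum is $P'!/(\nu)_{|P'|}$, by the Chu--Vandermonde identity $\sum_t(-1)^tt!\binom pt\binom st(y)_{p+s-t}=(y)_p(y)_s$ with $y=\nu+|P'|$. This agrees with \eqref{eq:series}.
\end{proof}

\section{The Construction of the Maximal Algebra}\label{sec:max}

We now define the algebra $\Mm^\omega$, together with a smooth variant $\Mm^\infty$ that will serve for Riemann surfaces. In a second step we show that $\Mm^\omega$ cannot be enlarged.

\subsection{The Algebra}

\begin{definition}[The spaces $\Mm^\omega$ and $\Mm^\infty$]
Let $\Rr^\omega$ be the space of all $a\in\Hol(D\times D)$ that extend holomorphically to a neighbourhood of $\overline D\times r\overline D$ for every $r<1$. Let $\Rr^\infty$ be the space of those for which every derivative $\partial_z^\alpha a$ is $O((1-|w|)^{-q})$ on $D\times D$ for some $q=q(\alpha)$. For $\bullet\in\{\omega,\infty\}$ put
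\[
\Mm^\bullet=\{a\mid a\in\Rr^\bullet\text{ and }a^*\in\Rr^\bullet\}.
\]
We give $\Mm^\omega$ the projective limit topology of the spaces of germs $\Hol(\overline D\times r\overline D)$ and $\Hol(r\overline D\times\overline D)$.
\end{definition}

Both spaces are $G$-stable, closed under pointwise products and derivatives, and contain all $z^\alpha w^\beta(1-z\cdot w)^s$ with $s\in\CC$. By \eqref{eq:C1} they are Poisson algebras. The space $\Mm^\omega$ is complete and contains $\Aa$. The inclusion is strict, since the coordinates $z_i$ have poles on $\hat D_n$.

Moreover, $\Pp$ is dense in $\Mm^\omega$. Indeed, by Runge's theorem the polynomials in $\tau$ approximate every holomorphic function of $z\cdot w$ on the unit disc. Multiplying by $f_{\mathrm r,\alpha,\beta}$ shows that the closure of $\Pp$ contains $z^\alpha w^\beta$, and Taylor series converge in $\Mm^\omega$. So $\Mm^\omega$ is the completion of $\Pp$ in a coarser topology than that of \cite{krsw}.

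Let $a_{k,l}$ be the part of $a$ of degree $k$ in $z$ and $l$ in $w$, and put
\[
\|a\|_{p,q}=\sup_{k,l}\|a_{k,l}\|_\infty\,\lambda_k^p\,\lambda_l^{-q},\qquad
\lambda_k=\begin{cases}\mathrm e^k&\text{for }\bullet=\omega,\\1+k&\text{for }\bullet=\infty.\end{cases}
\]
By Cauchy's estimates, $a\in\Rr^\omega$ if and only if for every $q>0$ there is $p>0$ with $\|a\|_{p,q}<\infty$. The topology is the projective limit over $q$ of the inductive limits over $p$. Likewise, $a\in\Rr^\infty$ if and only if for every $p>0$ there is $q>0$ with $\|a\|_{p,q}<\infty$.

\begin{theorem}[The extended star product]\label{thm:M}
For every $\hbar\in H$, the spaces $\Mm^\omega$ and $\Mm^\infty$ are associative convergent algebras. On $\Mm^\omega$ the product is separately continuous, and $\hbar\mapsto a\st b\in\Mm^\omega$ is holomorphic on $H$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:kernel} applies with $E=F=A^\infty$. The map $a\mapsto K_a$ is a bijection of $\Rr^\bullet$, and a homeomorphism for $\bullet=\omega$. Put $K=K_a$, $L=K_b$ and $M=K_{a\st b}$. By \eqref{eq:kernel},
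\[
\|M_{k,l}\|_\infty\le C\sum_m(1+m)^{n-\sigma}\|L_{k,m}\|_\infty\|K_{m,l}\|_\infty,
\]
and therefore
\[
\|M\|_{p,q}\le C\,\|L\|_{p,q'}\|K\|_{p',q}\sum_m(1+m)^{n-\sigma}\lambda_m^{q'-p'}.
\]
For $\bullet=\omega$ and given $q$, choose $p'$ according to $K$, put $q'=p'/2$, and choose $p$ according to $L$. For $\bullet=\infty$ and given $p$, choose $q'$ according to $L$, put $p'=q'+n+|\nu|+2$, and choose $q$ according to $K$. In both cases the right-hand side is finite, so $a\st b\in\Rr^\bullet$. The same applies to $(a\st b)^*=b^*\star_{\bar\hbar}a^*$.

Repeating these choices shows that the double series for a triple product converges absolutely, which gives associativity. For $\bullet=\omega$ and one factor fixed, the estimate bounds the product on each step of the inductive limits. This is separate continuity. Finally, all choices and bounds are locally uniform in $\nu$, so the pointwise holomorphy in $\hbar$ improves to holomorphy in $\Mm^\omega$.
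\end{proof}

\subsection{Maximality}

\begin{theorem}[Maximality of $\Mm^\omega$]\label{thm:max}
Let $V\supseteq\Aa$ be a convergent algebra for some $\hbar\in H$. Then $V\subseteq\Mm^\omega$.
\end{theorem}
\begin{proof}
Fix $a\in V$ and a compact $Q\subseteq G$. By Lemma~\ref{lem:ext}, $a\in\Hol(D\times D)$. For $b\in\Aa$, Proposition~\ref{prop:kernel} applies with $(E,F)=(\Hol(D),\Hol(\overline D))$ and shows that
\[
N_{\gamma,k}(b)=(1+k)^{-|\nu|}\,\big\|\big[((a\st b)\circ\gamma)(\cdot,0)\big]_k\big\|_\infty
\]
is a continuous seminorm on $\Aa$. Since $a\st b\in V$, \eqref{eq:growth} shows that these seminorms are pointwise bounded for $\gamma\in Q$ and $k\in\NN_0$. By the Banach--Steinhaus theorem there is a compact $Y\subseteq\hat D_n$ with $N_{\gamma,k}(b)\le C\sup_Y|b|$ for all of them.

Choose $\theta>0$ with $\theta|\tau\circ\gamma^{-1}|\le\frac12$ on $Y$ for all $\gamma\in Q$, and put
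\[
b_k=\sum_{m=0}^k\frac{(\nu)_m}{m!}(\theta\tau)^m\in\Pp .
\]
The functions $b_k\circ\gamma^{-1}$ are uniformly bounded on $Y$. As a power series in $z\cdot w$, the kernel $K_{b_k}$ agrees up to order $k$ with
\[
(1-z\cdot w)^{-\nu}(1-\theta\tau)^{-\nu}=(1-(1+\theta)\,z\cdot w)^{-\nu}.
\]
By \eqref{eq:kernel}, the part of degree $k$ of $((a\circ\gamma)\st b_k)(\cdot,0)$ is therefore $(1+\theta)^k\phi^\gamma_k$, where $\phi^\gamma=(a\circ\gamma)(\cdot,0)$. Evaluating $N_{\gamma,k}$ on $b_k\circ\gamma^{-1}$ gives
\[
\|\phi_k^\gamma\|_\infty\le C(1+k)^{|\nu|}(1+\theta)^{-k}.
\]
Given $r<1$, take $Q=\{\gamma\mid|\gamma0|\le r\}$. Since $a(\cdot,\bar\gamma0)=\phi^\gamma\circ\gamma^{-1}$, the functions $a(\cdot,w)$ with $|w|\le r$ extend, uniformly bounded, to a ball $RD$ with $R>1$. Thus $\|a_{k,l}\|_\infty\le CR^{-k}r^{-l}$, and $a\in\Rr^\omega$. The same holds for $a^*\in V$.
\end{proof}

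Within the class of invariant Fr\'echet algebras, the theorem of \cite{krsw} turns out to be optimal.

\begin{proposition}\label{prop:frechet}
Let $V\supseteq\Aa$ be a $G$-stable convergent algebra for some $\hbar\in H$. If $V$ carries a Fr\'echet topology with continuous point evaluations, then $V=\Aa$.
\end{proposition}
\begin{proof}
We have $V\subseteq\Mm^\omega$, and $V\to\Hol(D\times D)$ is continuous by the closed graph theorem. The closed absolutely convex sets $\{a\mid\|a_{k,0}\|_\infty\le m(1+1/m)^{-k}\text{ for all }k\}$, $m\in\NN$, cover $V$. By Baire's theorem one of them is absorbing. Hence there is $R>1$ such that $(a\circ\gamma)(\cdot,0)\in\Hol(RD)$ for all $a\in V$ and $\gamma\in G$.

Fix $a\in V$ and use the coordinate $y=z/(1-z\cdot w)$. For $|y|<\frac12$ and $w\in D$ we can write $a=\sum_\alpha h_\alpha(w)y^\alpha$. If $w=\bar\gamma0$, then $u=\gamma^{-1}z$ is an affine function of $y$, and \eqref{eq:cocycle} gives
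\[
1-|u|^2=(1-|w|^2)(|1+y\cdot w|^2-|y|^2)\ge-(1-|w|^2)|y|^2 .
\]
So for fixed $w$ the function extends to the ball $|y|^2<(R^2-1)/(1-|w|^2)$. The plurisubharmonic functions $|h_\alpha|^{1/|\alpha|}$ are thus locally uniformly bounded, with upper limit at most $C(1-|w|^2)^{1/2}$. Hartogs' lemma \cite[Thm.~2.6.4]{hormander} near $S$ and the maximum principle show that they tend to $0$ locally uniformly on $D$.

Consequently, the Taylor coefficients $c_{\alpha\beta}$ of $a$ in the coordinates \eqref{eq:charts} satisfy $|c_{\alpha\beta}|^{1/|\alpha+\beta|}\to0$ for $|\alpha|\ge|\beta|$. Using $a^*$, the same follows for $|\alpha|<|\beta|$. So some $\tilde a\in\Aa$ has the same coefficients as $a$. If $a-\tilde a$ were non-zero, its Taylor terms of lowest degree would be the same in both charts \eqref{eq:charts}, and one of its coefficients would be non-zero.
\end{proof}

\section{The Construction on Quotients}\label{sec:quot}

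Let $\Gamma\subseteq G$ be discrete and torsion-free, and let $X=\Gamma\backslash D$. We identify functions on $X$ with $\Gamma$-invariant functions on $D$. We first construct an algebra on every $X$, then prove that it is optimal, and finally treat Riemann surfaces.

\subsection{The Fr\'echet Algebra of Slow Growth}

By \eqref{eq:cocycle}, the function
\[
\rho(z,w)=\frac{|1-z\cdot w|^2}{(1-|z|^2)(1-|w|^2)}\ge1
\]
is $G$-invariant. It equals $\cosh^2$ of the distance from $z$ to $\bar w$ in the invariant metric that is Euclidean at $0$.

\begin{definition}[Functions of slow growth]
Let $\Bb$ be the Fr\'echet space of all $a\in\Hol(D\times D)$ for which
\[
\|a\|_s=\sup_{D\times D}|a|\,\rho^{-s}=\sup_{\gamma\in G}|(a\circ\gamma)(\cdot,0)|_s
\]
is finite for all $s>0$. Let $\Bb(X)$ be the closed subspace of $\Gamma$-invariant elements.
\end{definition}

Clearly $\Bb(X)$ is a Fr\'echet $^*$-algebra under the pointwise product.

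\begin{theorem}[The star product on $X$]\label{thm:B}
The space $\Bb(X)$ is dense in $\Cinf(X)$. For every $\hbar\in H_n$ it is a convergent algebra, and a locally multiplicatively convex Fr\'echet algebra under $\st$. The map $\hbar\mapsto a\st b\in\Bb(X)$ is holomorphic on $H_n$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:kernel} applies with $E=F=\Asl$. With \eqref{eq:int} it gives
\begin{equation}\label{eq:berezin}
(a\st b)(z,0)=c_\nu\int_D\frac{a(u,0)\,b(z,\bar u)}{(1-z\cdot\bar u)^\nu}(1-|u|^2)^{\nu-n-1}\dd u .
\end{equation}
Let $0<s<s'$ with $s+s'<\sigma-n$. The integral of the modulus is at most
\[
\frac{C\|a\|_s\|b\|_{s'}}{(1-|z|^2)^{s'}}\int_D\frac{(1-|u|^2)^{\sigma-n-1-s-s'}}{|1-z\cdot\bar u|^{\sigma-2s'}}\dd u .
\]
The last integral is bounded, by \eqref{eq:FR} with $c=s-s'<0$. Replacing $a,b$ by $a\circ\gamma,b\circ\gamma$ yields
\begin{equation}\label{eq:Best}
\|a\st b\|_{s'}\le C\|a\|_s\|b\|_{s'},
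\end{equation}
locally uniformly in $\nu$. This gives closure, continuity and holomorphy. By equivariance, associativity has to be checked only at $0$. There both triple products equal
\[
c_\nu^2\iint\frac{a(u,0)\,b(v,\bar u)\,c(0,\bar v)}{(1-v\cdot\bar u)^\nu}\big((1-|u|^2)(1-|v|^2)\big)^{\nu-n-1}\dd u\dd v,
\]
which converges absolutely by the estimate above. The norms $a\mapsto\sup_{\|b\|_{s'}\le1}\|a\st b\|_{s'}$ are submultiplicative. They lie between $\|a\|_{s'}$ and $C\|a\|_s$, so they define the topology.

For density, take $f\in\Cinf(X)$ with compact support, an integer $m>n$, and the Berezin transform
\[
f_m(z,w)=c_m\int_Df(u)\left(\frac{(1-z\cdot w)(1-|u|^2)}{(1-z\cdot\bar u)(1-u\cdot w)}\right)^{m}\dd\mu(u).
\]
It is holomorphic, and $(f\circ\gamma)_m=f_m\circ\gamma$ by \eqref{eq:cocycle}. By \eqref{eq:FR} with $c=0$ we have $|(f_m\circ\gamma)(z,0)|\le C\log\frac{\mathrm e}{1-|z|}$, uniformly in $\gamma$. So $f_m\in\Bb(X)$. Choose $\gamma_x\in G$ smoothly with $\gamma_x0=x$. Then
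\[
f_m(x)=c_m\int_Df(\gamma_xu)(1-|u|^2)^{m-n-1}\dd u .
\]
Near any point of its support, $f$ can be written as $f\circ\gamma$ with some $\gamma\in\Gamma$ that moves the point into a fixed compact set. Cauchy's estimates for $\gamma$ show that the derivatives of $f$ of order $k$ are $O((1-|u|)^{-k})$. The same then holds for the $x$-derivatives of $f(\gamma_xu)$, locally uniformly in $x$. The probability measures $c_m(1-|u|^2)^{m-n-1}\mathrm{d}u$ concentrate at $0$, even after multiplication by $(1-|u|)^{-k}$. Hence $f_m\to f$ in $\Cinf(X)$.
\end{proof}

\subsection{Optimality}

For $\Gamma$-invariant $a\in\Hol(D\times D)$ and fixed $z\in D$, consider
\begin{equation}\label{eq:h}
\phi=a(\cdot,0),\qquad h=a^*(\cdot,\bar z)-a^*(\cdot,0).
\end{equation}
Invariance gives
\begin{equation}\label{eq:orbit}
|h(\gamma^{-1}0)|=|\phi(\gamma z)-\phi(\gamma0)|\qquad\text{for }\gamma\in\Gamma .
\end{equation}
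If $h=0$ for every $z$, then $a$ does not depend on its first argument. If this also holds for $a^*$, then $a$ is constant.

\begin{theorem}[The range of $\hbar$]\label{thm:range}
Let $X$ have finite volume, and let $\hbar\in H\setminus H_n$ and $a\in\Cinf(X)$. If $a\st a^*$ and $a^*\st a$ converge, then $a$ is constant.
\end{theorem}
\begin{proof}
Since $\sigma\le n$, Lemma~\ref{lem:ext} shows that $\phi$ and $h$ in \eqref{eq:h} belong to the Hardy space $H^2(D)$, which is $G$-stable. Let $W\subseteq D$ be a closed ball around $0$ with $z$ in its interior. The mean value inequality for the gradient of $\phi\circ\gamma$ gives
\[
|\phi(\gamma z)-\phi(\gamma0)|^2\le C\int_{\gamma W}C_1(\phi,\bar\phi)\dd\mu .
\]
The sets $\gamma W$, $\gamma\in\Gamma$, have bounded overlap, and $1-|u|^2\asymp1-|\gamma0|^2$ on $\gamma W$. With \eqref{eq:orbit} and \eqref{eq:C1} we get
\[
\sum_{\gamma\in\Gamma}(1-|\gamma0|^2)^n|h(\gamma0)|^2\le C\int_D\big(|\nabla\phi|^2-|u\cdot\nabla\phi|^2\big)\dd u=C\sum_k\frac{n^2k}{n+k}\|\phi_k\|_2^2<\infty .
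\]
The set $S_N(x)=\{\zeta\in S\mid|1-x\cdot\bar\zeta|<N(1-|x|^2)\}$ has measure at most $N^{2n}(1-|x|^2)^n$, because the invariant Poisson kernel has integral one. Apply the Borel--Cantelli lemma for all $N,m\in\NN$: almost every $\zeta$ lies in only finitely many $S_N(\gamma0)$ with $|h(\gamma0)|>1/m$.

On the other hand, by Poincar\'e recurrence almost every geodesic ray in $X$ returns to a compact set at arbitrarily large times. So almost every $\zeta$ lies in infinitely many $S_N(\gamma0)$ for some $N$. By Kor\'anyi's theorem \cite[Sect.~5.6]{rudin}, a function in $H^2(D)$ has limits within the regions $\{x\mid\zeta\in S_N(x)\}$ for almost all $\zeta$, and is determined by them. These limits of $h$ vanish, so $h=0$. The same applies to $a^*$.
\end{proof}

The proof uses only local boundedness of the two series. By monotone convergence, $a\st a$ is thus not locally bounded as $\hbar\uparrow\frac1{2n}$ for any non-constant real $a\in\Bb(X)$. So analytic continuation in $\hbar$ cannot reach all of $H$ either.

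For the Poisson bracket we need an estimate on the manifold $M=\Gamma\backslash(D\times D)$. We give $M$ the product metric and its volume $\mathrm{d}m=\mathrm{d}\mu\otimes\mathrm{d}\mu$. If $X$ is compact, then $\rho$ is proper on $M$ and $m(\{\rho\le R\})=\mu(X)(R-1)^n$. Put $M_T=\{\log\rho\le2T\}$.

\begin{lemma}\label{lem:energy}
If $X$ is compact and $b\in\Bb(X)$, then as $T\to\infty$
\[
\int_{M_T}\frac{|\mathrm{d}b|}{1+|b|^2}\,\rho^{-n}\dd m=o(T).
\]
\end{lemma}
\begin{proof}
Let $\Delta v(\gamma0)=\sum_i\partial_i\bar\partial_i(v\circ\gamma)(0)$ be the invariant Laplacian. Green's formula \cite{stoll} states that, for a constant $c>0$,
\[
\int_Sv(r\zeta)\dd\zeta-v(0)=c\int_{|u|<r}\Delta v(u)\int_{|u|}^r\frac{(1-t^2)^{n-1}}{t^{2n-1}}\dd t\dd\mu(u).
\]
Take $\phi=(b\circ\gamma)(\cdot,0)$ and $v=\log(1+|\phi|^2)$, so that $\Delta v=C_1(\phi,\bar\phi)/(1+|\phi|^2)^2$. Let $1-r^2=\mathrm e^{-2T}/2$. The left-hand side is at most $4sT+C_s$ for every $s>0$, uniformly in $\gamma$. Where $1-|u|^2\ge\mathrm e^{-2T}$, the inner integral is at least $(1-|u|^2)^n/(4n)$. Integrating over $\gamma0\in X$ gives
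\[
\int_{M_T}\frac{|\mathrm{d}_zb|^2}{(1+|b|^2)^2}\,\rho^{-n}\dd m=o(T).
\]
The same holds for $\mathrm{d}_wb$, by using $b^*$. Since $\int_{M_T}\rho^{-n}\dd m=O(T)$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{theorem}[Compact quotients]\label{thm:compact}
Let $X$ be compact and $\hbar\in H$. Let $V\subseteq\Cinf(X)$ be closed under pointwise products, and suppose that $a\st a^*$ converges for all $a\in V$. Then:
\begin{enumerate}
\item[i.)] $V\subseteq\Bb(X)$.
\item[ii.)] If $V$ is closed under the Poisson bracket, then the bracket vanishes on $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $G=\Gamma Q$ with $Q$ compact. So \eqref{eq:growth} holds uniformly on $G$ and gives $|a|\le C\rho^{|\nu|+1}$ for each $a\in V$. Applying this to all powers of $a$ proves i.).

For ii.), let $a,b\in V$, and let $\xi=\{\,\cdot\,,b\}$, viewed as a holomorphic vector field on $M$. Then $c=\xi a$ and $\xi c$ lie in $V\subseteq\Bb(X)$. The field $\xi$ annihilates $b$ and all antiholomorphic functions. It preserves the Liouville form $(1-z\cdot w)^{-n-1}\mathrm{d}^nz\wedge\mathrm{d}^nw$ on the diagonal, and hence everywhere. The squared modulus of this form is a multiple of $\rho^{-n-1}\mathrm{d}m$. Therefore
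\begin{equation}\label{eq:div}
\int_M(\xi f)\,\rho^{-n-1}\dd m=0
\end{equation}
for all compactly supported $f\in\Cinf(M)$.

At a point $(z,0)$ we have $\xi=2\mathrm i\sum_i(\partial_{w_i}b\,\partial_{z_i}-\partial_{z_i}b\,\partial_{w_i})$. There $\partial_{w_i}$ has length $1$, and $\partial_{z_i}$ has length at most $(1-|z|^2)^{-1}=\rho$. By invariance $|\xi|\le C\rho\,|\mathrm{d}b|$ everywhere. Also, $|\mathrm{d}\log\rho|$ is bounded.

For $\epsilon>0$ put
\[
f_\epsilon=\frac1{1+|b|^2}\cdot\frac a{1+|a|^2}\cdot\frac{\bar c}{1+\epsilon|c|^2}.
\]
Then $|f_\epsilon|\le C_\epsilon/(1+|b|^2)$, and
\[
\xi f_\epsilon=\frac1{1+|b|^2}\left(\frac{|c|^2}{(1+|a|^2)^2(1+\epsilon|c|^2)}-\frac a{1+|a|^2}\cdot\frac{\epsilon\,\bar c^{\,2}\,\xi c}{(1+\epsilon|c|^2)^2}\right).
\]
Thus $|\xi f_\epsilon|\le|c|^2+|\xi c|$. This bound is integrable for $\rho^{-n-1}\mathrm{d}m$, as is $\rho^s$ for every $s<1$.

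Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. Apply \eqref{eq:div} to $\chi(T^{-1}\log\rho)f_\epsilon$. The term in which $\xi$ differentiates the cutoff is bounded by
\[
\frac{C_\epsilon}T\int_{M_T}\frac{|\mathrm{d}b|}{1+|b|^2}\,\rho^{-n}\dd m,
\]
which tends to $0$ by Lemma~\ref{lem:energy}. So \eqref{eq:div} holds for $f_\epsilon$. Letting $\epsilon\to0$ gives, by dominated convergence,
\[
\int_M\frac{|c|^2}{(1+|a|^2)^2(1+|b|^2)}\,\rho^{-n-1}\dd m=0 .
\]
Hence $\{a,b\}=c=0$.
\end{proof}

\subsection{Riemann Surfaces}

Let $n=1$, and let $\Lambda\subseteq S$ be the limit set of $\Gamma$. A closed set $\Lambda\subseteq S$ is a \emph{Carleson set} if it is empty or $\int_S\log\dist(\zeta,\Lambda)\dd\zeta>-\infty$. By a theorem of Taylor and Williams \cite{tw}, for every Carleson set there is an outer function in $A^\infty$ that vanishes on it with all its derivatives. Let $\Mm^\infty(X)$ denote the $\Gamma$-invariant elements of $\Mm^\infty$.

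\begin{theorem}[The whole range of $\hbar$]\label{thm:carleson}
Let $X$ be a hyperbolic Riemann surface.
\begin{enumerate}
\item[i.)] If $\Lambda$ is a Carleson set, then the Poisson algebra $\Mm^\infty(X)$ is dense in $\Cinf(X)$. It is an associative convergent algebra for all $\hbar\in H$.
\item[ii.)] Otherwise, for every $\hbar\in H$ with $\RE\hbar<0$, each convergent algebra in $\Cinf(X)$ consists of constants.
\end{enumerate}
\end{theorem}
\begin{proof}
For i.), only density remains to be shown, by Theorem~\ref{thm:M}. We may assume that $\Gamma$ is non-trivial. Put $\delta_\gamma=1-|\gamma0|$, so that $\sum_{\gamma\in\Gamma}\delta_\gamma^2<\infty$. For $x\in\overline D$,
\begin{equation}\label{eq:contract}
|\gamma x-\gamma0|\le\frac{2\delta_\gamma}{|1-x\,\overline{\gamma^{-1}0}|}.
\end{equation}
We claim that $\dist(\gamma0,\Lambda)\le C\delta_\gamma^{1/2}$. If $\Lambda$ contains two points, apply \eqref{eq:contract} to the one that is farther from $\gamma^{-1}0$. If $\Lambda=\{\zeta\}$, the orbit of $0$ lies on the horocycle $|\zeta-x|^2=1-|x|^2$. This proves the claim, and \eqref{eq:contract} then gives $\dist(\gamma x,\Lambda)\le C\delta_\gamma^{1/2}/(1-|x|)$.

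Let $f\in A^\infty$ be outer and flat on $\Lambda$, and let $g$ be $f$ times a monomial. For all $N,k\in\NN_0$ and $x\in D$,
\begin{equation}\label{eq:flat}
|g(\gamma x)|\le C_N\,\delta_\gamma^N(1-|x|)^{-2N},\qquad|(g\circ\gamma)^{(k)}(x)|\le C_k\,\delta_\gamma^{-k}.
\end{equation}
The second bound follows from $|\gamma^{(i)}|\le C_i\delta_\gamma^{-i}$ and the chain rule. For two such functions, consider the invariant Poincar\'e series
\[
a(z,w)=\sum_{\gamma\in\Gamma}g_1(\gamma z)\,\overline{g_2(\gamma\bar w)} .
\]
Taking $N=k+2$ gives $|\partial_z^ka|\le C(1-|w|)^{-2k-4}$, and likewise for $a^*$. So $a\in\Mm^\infty(X)$.

By \eqref{eq:flat} and Cauchy's estimates, $\Theta(p)=\sum_\gamma(|f|^2p)\circ\gamma$ defines a continuous map $\Cinf(\overline D)\to\Cinf(X)$. It sends the dense subspace of polynomials in $x$ and $\bar x$ into $\Mm^\infty(X)$. As $f$ has no zeros in $D$, its image contains all functions of compact support. This proves i.).

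For ii.), let $a$ belong to such an algebra. Since $\sigma<0$, \eqref{eq:growth} and the Cauchy--Schwarz inequality show that $\phi$ and $h$ in \eqref{eq:h} are H\"older continuous on $\overline D$. By \eqref{eq:orbit} and \eqref{eq:contract}, $h$ vanishes on $\Lambda$. Hence $\log|h|\le C+\epsilon\log\dist(\cdot,\Lambda)$ for some $\epsilon>0$, and $\int_S\log|h|\dd\zeta=-\infty$. So $h=0$. The same applies to $a^*$.
\end{proof}

If $a\in\Mm^\omega$ is $\Gamma$-invariant, then $h$ is holomorphic near $\overline D$, and it vanishes as soon as $\Lambda$ is infinite. By Theorem~\ref{thm:max}, the degeneracy found in \cite{krsw2} therefore affects every convergent algebra containing $\Aa$.

\begin{corollary}
Let $X$ be a hyperbolic Riemann surface with finitely generated fundamental group. The set of $\hbar\in H$ for which a convergent algebra on $X$ contains a non-constant function is $H_1$ if $X$ has finite area, and $H$ otherwise. In both cases a single algebra, dense in $\Cinf(X)$, serves for the whole set.
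\end{corollary}
\begin{proof}
For finite area, use Theorems~\ref{thm:B} and~\ref{thm:range}. Otherwise $\Gamma$ is of the second kind and $\Lambda$ is a Carleson set. This is known, see \cite{pommerenke}, and we recall the argument for infinite $\Lambda$.

It is classical that $\Lambda$ has measure zero and that $S\setminus\Lambda$ is covered by the translates of a compact subset $J\subseteq S\setminus\Lambda$. By Beardon's theorem \cite{beardon}, $\sum\delta_\gamma^{1-\epsilon}<\infty$ for some $\epsilon>0$. We have $|\gamma'|\ge\delta_\gamma/4$ on $S$ and $|\gamma'|\le C\delta_\gamma$ on $J$. Since $|\gamma\zeta-\gamma\eta|^2=|\gamma'(\zeta)\gamma'(\eta)|\,|\zeta-\eta|^2$, it follows that $\dist(\gamma J,\Lambda)\ge c\,\delta_\gamma$. Thus $\int_S\dist(\zeta,\Lambda)^{-\epsilon}\dd\zeta\le C\sum\delta_\gamma^{1-\epsilon}<\infty$.
\end{proof}

\section{Properties of the Construction}\label{sec:prop}

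It remains to show that the three algebras have the correct classical limit, and that the symmetry is inner on the disc.

\subsection{The Classical Limit}

Taking absolute values in \eqref{eq:berezin} loses exponentially in $\nu$. We use instead an average of pairings that do not depend on $\nu$. For real $\nu>n$ consider the probability measure
\[
\mathrm{d}\pi_\nu(t)=\frac{\Gamma(\nu)}{\Gamma(n)\Gamma(\nu-n)}\,t^{n-1}(1-t)^{\nu-n-1}\dd t
\]
on $[0,1]$. Its moments are $(n)_k/(\nu)_k$, and for $N\in\NN_0$ and $\nu\ge n+2$,
\begin{equation}\label{eq:moments}
\int_0^1\frac{t^N}{1-t}\dd\pi_\nu(t)=\frac{\nu-1}{\nu-n-1}\,\frac{(n)_N}{(\nu-1)_N}=O(\nu^{-N}).
\end{equation}

\begin{lemma}\label{lem:beta}
For $\phi,\psi\in\Asl$, $z\in D$ and $0\le t<1$, put $F(t)=\langle\phi((1-t)z+t\,\cdot\,),\psi e_z^n\rangle_n$. Then for all $s>0$ and $\nu>n$,
\[
|F(t)|\le\frac{C_s\,|\phi|_s|\psi|_s}{(1-t)^{2s}(1-|z|)^{3s}}\qquad\text{and}\qquad\langle\phi,\psi e_z^\nu\rangle_\nu=\int_0^1F(t)\dd\pi_\nu(t).
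\]
\end{lemma}
\begin{proof}
By \eqref{eq:pairing},
\begin{equation}\label{eq:F}
F(t)=\int_S\frac{\phi((1-t)z+tr\zeta)\,\psi(\bar\zeta/r)}{(1-z\cdot\bar\zeta/r)^n}\dd\zeta
\end{equation}
for every $r>1$ such that $\phi$ is holomorphic near $(1-t)z+tr\overline D$. Put $\eta=(1-t)(1-|z|)$ and $r=1+\eta/2$. The arguments of $\phi$ and $\psi$ then have distance at least $\eta/3$ from $S$, and \eqref{eq:FR} gives the estimate.

Consequently both sides of the identity are continuous in $\phi\in\Asl$. It suffices to take $\phi=e_y^\nu$ with $y\in D$, as these functions span a dense subspace. The left-hand side is then $\psi(y)e_z^\nu(y)$. Euler's beta integral gives
\[
\int_0^1\big((1-t)(1-z\cdot y)+t(1-u\cdot y)\big)^{-\nu}\dd\pi_\nu(t)=(1-z\cdot y)^{n-\nu}\,e^n_y(u).
\]
So the right-hand side is $(1-z\cdot y)^{n-\nu}\psi(y)e_z^n(y)$, which is the same.
\end{proof}

\begin{theorem}[Classical limit]
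Let $a$ and $b$ both belong to $\Mm^\omega$, to $\Mm^\infty$ or to $\Bb$. For every $N\in\NN$, as $\hbar\to0^+$,
\begin{equation}\label{eq:asymp}
a\st b=\sum_{k<N}\frac{C_k(a,b)}{(\nu)_k}+O(\hbar^N)
\end{equation}
locally uniformly on $D\times D$, and hence in $\Cinf(D)$. In particular,
\[
a\st b\to ab\qquad\text{and}\qquad\frac{\mathrm i}\hbar(a\st b-b\st a)\to\{a,b\}.
\]
For $\Mm^\omega$ all of this holds in the topology of $\Mm^\omega$. For $\Bb$ the first limit holds in the topology of $\Bb$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:beta} to $\phi=(a\circ\gamma)(\cdot,0)$ and $\psi=(b\circ\gamma)(z,\cdot)$. By \eqref{eq:kernel},
\[
(a\st b)(\gamma z,\bar\gamma0)=\int_0^1F(t)\dd\pi_\nu(t).
\]
Let $|z|\le r_0<1$, and let $\gamma$ range over a compact set $Q$, or over all of $G$ in the case of $\Bb$. Then $|F(t)|\le C/(1-t)$. By \eqref{eq:F} with $r=2$, $F$ is holomorphic and uniformly bounded for $|t|<(1-r_0)/4$. Its Taylor remainder of order $N$ is thus at most $Ct^N/(1-t)$ on $[0,1[$.

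Now \eqref{eq:moments} gives an expansion of the form \eqref{eq:asymp}, locally uniformly on $D\times D$. By induction its coefficients are holomorphic, being locally uniform limits. For $z=0$ we have $F(t)=\sum_kt^kC_k(a,b)(\gamma0)/(n)_k$, which identifies them.

For $a,b\in\Bb$ and $s\le\frac12$, Lemma~\ref{lem:beta} and \eqref{eq:moments} with $N=0$ give $\|a\st b\|_{4s}\le C\|a\|_s\|b\|_s$, uniformly for $\nu\ge n+2$. We have just seen that $a\st b\to ab$ uniformly on the sets where $\rho$ is bounded. Together these imply convergence in $\Bb$.

For $a,b\in\Mm^\omega$, the functions $\phi$ with $\gamma\in Q$ are uniformly bounded on a ball $R_1D$ with $R_1>1$. Fix $1<r<R_1$. Choose $1<R_2<r$ such that the functions $b\circ\gamma$ are holomorphic and uniformly bounded near $R_2\overline D\times r^{-1}\overline D$. Then \eqref{eq:F} is holomorphic and uniformly bounded for $z\in R_2D$ and $t$ near $[0,1]$. So the expansion is uniform for $z\in R_2D$ and $\gamma\in Q$. This means that for each $r_0<1$ it is uniform on some $RD\times r_0D$ with $R>1$. Applying the involution gives the same with the two factors exchanged.
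\end{proof}

On a compact quotient, the commutator cannot always converge in $\Bb(X)$ itself, by Theorem~\ref{thm:compact}.

\subsection{Exponentiation of the Symmetry}

The Berezin symbols of the group elements \cite{berezin} belong to the maximal algebra, for every value of $\hbar$.

\begin{theorem}[Inner action]
For $\hbar\in H$ and $\gamma\in G$, the function
\[
\Pi_\gamma(z,w)=j_\gamma(z)^\nu(1-z\cdot w)^\nu(1-\gamma z\cdot w)^{-\nu}
\]
is an invertible element of $(\Mm^\omega,\st)$ with inverse $\Pi_{\gamma^{-1}}$. For all $a\in\Mm^\omega$,
\[
a\circ\gamma=\Pi_{\gamma^{-1}}\st a\st\Pi_\gamma .
\]
\end{theorem}
\begin{proof}
As $\gamma$ is holomorphic near $\overline D$, we have $\Pi_\gamma\in\Mm^\omega$. With $w=\bar\gamma w'$, \eqref{eq:cocycle} gives
\[
K_{\Pi_\gamma}(z,w)=j(z)^\nu e^\nu_{\gamma z}(w)=\bar\jmath(w')^{-\nu}e^\nu_{w'}(z).
\]
By \eqref{eq:kernel} and the reproducing property,
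\[
K_{a\st\Pi_\gamma}(z,w)=j(z)^\nu K_a(\gamma z,w)=\bar\jmath(w')^{-\nu}K_{a\circ\gamma}(z,w')=K_{\Pi_\gamma\st(a\circ\gamma)}(z,w).
\]
For $a=\Pi_{\gamma^{-1}}$, the first equality and $j_{\gamma^{-1}}(\gamma z)\,j_\gamma(z)=1$ give $\Pi_{\gamma^{-1}}\st\Pi_\gamma=1$. Exchanging $\gamma$ and $\gamma^{-1}$ completes the proof.
\end{proof}

\end{document}
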